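\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global solutions of the cubic NLS in modulation spaces]{a short proof of global existence for the one-dimensional cubic NLS with initial data in the modulation space $M_{p,p'}(\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaichenets, Hundertmark, Kunstmann and Pattakos on global solutions of the one-dimensional cubic nonlinear Schr\"odinger equation with large data in modulation spaces. One free wave is subtracted from the solution, and the growth of the remainder is read off from its mass identity. The argument needs a single contraction and only the standard Strichartz estimates. It covers $M_{p,p'}$ for $2<p<\frac52$.
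\end{abstract}

\maketitle

\section{introduction and main result}

The subject of this note is the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+u_{xx}\pm|u|^2u=0, & (t,x)\in\mathbb R^2,\\
u(0,x)=u_0(x), & x\in\mathbb R,
\end{cases}
\end{equation}
with either sign, for data whose mass may be infinite. For $u_0\in L^2$, Tsutsumi \cite{Tsu} obtained global solutions from the conservation of mass. Vargas and Vega \cite{VV} reached data outside $L^2$ by adapting Bourgain's splitting method \cite{Bou}, and Hyakuna and Tsutsumi \cite{HT} developed their argument in Fourier--Lebesgue spaces. Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{CHKP} carried it over to modulation spaces, and so obtained global solutions for large data in $M_{p,p'}$ with $p>2$ close to $2$. The same method has since been applied to other powers \cite{Cha}, to data in $L^p$ with $2\le p<\frac{13}6$ \cite{Hya}, and to inhomogeneous equations \cite{BDS}. Global results in other modulation spaces, such as $M_{2,q}$ \cite{OW} and, in the defocusing case, $M_{\infty,1}$ \cite{Kla2}, rest on complete integrability. Our purpose is to prove the theorem of \cite{CHKP} by a simpler argument.

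We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, $p'$ for the exponent conjugate to $p$, and $L^q_IL^r$ for $L^q(I;L^r(\mathbb R))$. Fix a real Schwartz function $g\neq0$. Feichtinger's modulation space $M_{p,q}$ \cite{Fei} consists of the tempered distributions $f$ for which
\[
\|f\|_{M_{p,q}}=\Big\|\,\Big\|\int_{\mathbb R}e^{-i\xi y}g(y-x)f(y)\,dy\Big\|_{L^p_x}\Big\|_{L^q_\xi}
\]
is finite. Another choice of $g$ gives an equivalent norm, and $M_{2,2}=L^2$. The data are taken from the following class.

\begin{definition}\label{class}
Let $r>2$ and $\alpha,c_0>0$. We say that $u_0\in S^r_{\alpha,c_0}$ if for each $N\ge1$ there is a decomposition
\[
u_0=\phi^N+\psi^N,\qquad \|\phi^N\|_2\le c_0N^\alpha,\qquad \|\psi^N\|_{M_{r,r'}}\le c_0N^{-1}.
\]
\end{definition}

This is the class of \cite{CHKP}, slightly enlarged: there the decomposition is required for all $N>0$.

\begin{remark}\label{interp}
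As observed in \cite{CHKP}, every $u_0\in M_{p,p'}$ with $p=\frac{2r(1+\alpha)}{r+2\alpha}$ belongs to $S^r_{\alpha,c_0}$ for some $c_0$. Indeed, for $\theta=\frac{\alpha}{1+\alpha}$ one has
\[
M_{p,p'}=[L^2,M_{r,r'}]_\theta\subset(L^2,M_{r,r'})_{\theta,\infty}
\]
by \cite[Theorem 6.1]{Fei} and \cite[Theorem 4.7.1]{BL}. So for every $s>0$ we can write $u_0=\phi+\psi$ with $\|\phi\|_2+s\|\psi\|_{M_{r,r'}}\le c_0s^\theta$, and we take $s=N^{1+\alpha}$.
\end{remark}

As usual, a solution of \eqref{nls} is a solution of the integral equation
\begin{equation}\label{duh}
u(t)=e^{it\partial_x^2}u_0\pm i\int_0^te^{i(t-\tau)\partial_x^2}\big(|u|^2u\big)(\tau)\,d\tau .
\end{equation}

\begin{theorem}\label{main}
Let $3\le r\le6$, $c_0>0$ and $0<\alpha<\frac{r}{2r+2}$, and put $q=\frac{4r}{r-2}$. For every $u_0\in S^r_{\alpha,c_0}$, problem \eqref{nls} has exactly one solution $u\in L^q_{loc}(\mathbb R;L^r)$. It has the form $u=v+w$ with
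\[
v\in L^q_{loc}(\mathbb R;L^r)\cap C(\mathbb R;L^2),\qquad w\in C(\mathbb R;M_{r,r'}).
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 3]{CHKP}. That theorem assumes $3<r\le4$ and $\alpha<\frac{6r-r^2}{22r^2-38r+12}$, and for such $r$
\[
\frac{6r-r^2}{22r^2-38r+12}\le\frac{9}{96}<\frac38\le\frac r{2r+2}.
\]
It asserts existence and uniqueness among sums $v+w$ with $v\in L^q_{loc}(\mathbb R;L^r)\cap L^\infty_{loc}(\mathbb R;L^2)$ and $w\in L^Q_{loc}(\mathbb R;M_{r,r'})$ for all large $Q$. Our solution is such a sum. Conversely, every such sum lies in $L^q_{loc}(\mathbb R;L^r)$, because $M_{r,r'}\subset L^r$.

Taking $r=6$ in Remark \ref{interp}, we obtain global solutions for all data in $M_{p,p'}$ with $2<p<\frac52$. The range in \cite{CHKP} is $2<p<\frac{35}{17}$.
\end{remark}

\begin{remark}
Here is how the proof differs from the earlier ones known to us. On each short time interval, the splitting method solves \eqref{nls} for the $L^2$ part of the data and then solves a second nonlinear equation for the difference. It estimates the Duhamel term of the second equation in $L^2$ and moves that term into the $L^2$ part before restarting. In \cite{CHKP} this also involves Kato's estimates for non-admissible exponents, shrinking time steps and a divergent series. (Later treatments such as \cite{Hya} use equal steps but keep the two equations.)

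We split only once, and keep $w=e^{it\partial_x^2}\psi^N$ on the whole of a prescribed interval $[0,T]$. The remainder $v=u-w$ satisfies $iv_t+v_{xx}\pm|u|^2(v+w)=0$. The real potential $|u|^2$ does not change the mass, so
\begin{equation}\label{idea}
\frac{d}{dt}\|v\|_2^2=\mp2\im\int_{\mathbb R}|u|^2w\bar v\,dx,
\end{equation}
and the right side contains the small factor $w$. No auxiliary nonlinear solution is needed, and the nonlinearity is never expanded. The $L^2$ theorem of \cite{Tsu} is not used either. In fact, what remains is the textbook proof of that theorem, which is the case $w=0$, together with one summation.
\end{remark}

\begin{remark}
The ingredients have precedents. Weighing the number of time steps against the increment per step is the idea of \cite{Bou,VV}. Subtracting a known wave and bounding the growth of an energy of the remainder appears in \cite{GP,BT} for wave equations, and in \cite{DSS,Sch,Kla} for the defocusing NLS with smoother data. The closest uses of the mass of a remainder that we know are \cite{CHKP2}, for the quadratic NLS, where Gronwall's inequality suffices, and \cite{OO}, for a stochastic NLS. Deriving the mass identity directly from the integral equation follows Ozawa \cite{Oza}. Our contribution is to show that \eqref{idea} can replace the two-equation scheme for the data of Definition \ref{class}.
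\end{remark}

\section{preliminaries}

From now on $3\le r\le6$ is fixed. We use two linear facts about modulation spaces (see \cite{WH}, or \cite[Sections 2 and 3]{Kla}):
\begin{equation}\label{mod}
\|f\|_r\le C\|f\|_{M_{r,r'}},\qquad
\|e^{it\partial_x^2}f\|_{M_{r,r'}}\le C(1+|t|)^{\frac12-\frac1r}\|f\|_{M_{r,r'}}.
\end{equation}
Schwartz functions are dense in $M_{r,r'}$, so the second bound also shows that $t\mapsto e^{it\partial_x^2}f$ is continuous in $M_{r,r'}$.

Define $q,\gamma,\rho$ by
\[
\frac1q=\frac{r-2}{4r},\qquad \frac1\gamma=\frac{6-r}{4r},\qquad \frac1\rho=1-\frac3r .
\]
The pairs $(q,r)$ and $(\gamma,\rho)$ are admissible, that is, $r,\rho\in[2,\infty]$ and $\frac2q+\frac1r=\frac2\gamma+\frac1\rho=\frac12$. For a compact interval $I=[a,b]$ put
\[
X_I=L^q_IL^r,\qquad Y_I=C(I;L^2)\cap X_I\cap L^\gamma_IL^\rho,\qquad Z_I=L^{\gamma'}_IL^{\rho'},
\]
where the norm of $Y_I$ is the largest of the three norms. The Strichartz estimates \cite[Theorem 2.3.3]{Caz} give a constant $K\ge1$, independent of $I$, such that for $\phi\in L^2$ and $F\in Z_I$ the function
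\begin{equation}\label{lin}
v(t)=e^{i(t-a)\partial_x^2}\phi+i\int_a^te^{i(t-\tau)\partial_x^2}F(\tau)\,d\tau
\end{equation}
belongs to $Y_I$ and satisfies
\begin{equation}\label{str}
\|v\|_{Y_I}\le K\big(\|\phi\|_2+\|F\|_{Z_I}\big).
\end{equation}
Nothing beyond \eqref{mod} and \eqref{str} is quoted in the proof of Theorem \ref{main}.

Since $\frac1{\rho'}=\frac3r$ and $\frac1{\gamma'}=\frac12+\frac3q$, H\"older's inequality gives
\begin{equation}\label{hol}
\|f_1f_2f_3\|_{Z_I}\le|I|^{\frac12}\|f_1\|_{X_I}\|f_2\|_{X_I}\|f_3\|_{X_I}.
\end{equation}
Together with the pointwise bound $\big||u_1|^2u_1-|u_2|^2u_2\big|\le\frac32(|u_1|^2+|u_2|^2)|u_1-u_2|$, this yields
\begin{equation}\label{lip}
\big\||u_1|^2u_1-|u_2|^2u_2\big\|_{Z_I}\le\tfrac32|I|^{\frac12}\big(\|u_1\|_{X_I}^2+\|u_2\|_{X_I}^2\big)\|u_1-u_2\|_{X_I}.
\end{equation}

\begin{proposition}\label{mass}
Let $\phi\in L^2$ and $F\in Z_I$, and let $v$ be given by \eqref{lin}. Then
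\[
\|v(b)\|_2^2=\|\phi\|_2^2-2\im\int_I\int_{\mathbb R}F\bar v\,dx\,dt .
\]
\end{proposition}

\begin{proof}
If $F$ also lies in $L^1_IL^2$, then $z(t)=e^{-it\partial_x^2}v(t)$ is absolutely continuous in $L^2$ with $z'=ie^{-it\partial_x^2}F$. The identity follows by integrating $\frac d{dt}\|z\|_2^2=-2\im\int F\bar v\,dx$. Such $F$ are dense in $Z_I$, since $\gamma',\rho'<\infty$. By \eqref{str} and H\"older's inequality, both sides of the identity are continuous in $F\in Z_I$.
\end{proof}

\begin{proposition}\label{step}
Put $c=(54K^3)^{-2}$. Let $R>0$ and $I=[a,b]$ with $|I|\le cR^{-4}$, and suppose that $\|\phi\|_2\le R$ and $\|w\|_{X_I}\le R$. Then the equation
\begin{equation}\label{veq}
v(t)=e^{i(t-a)\partial_x^2}\phi\pm i\int_a^te^{i(t-\tau)\partial_x^2}\big(|v+w|^2(v+w)\big)(\tau)\,d\tau
\end{equation}
has a solution $v\in Y_I$ with
\begin{equation}\label{inc}
\|v(b)\|_2^2\le\|\phi\|_2^2+R\|w\|_{X_I}.
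\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be the closed ball of radius $2KR$ in $Y_I$. For $v\in B$ the function $u=v+w$ satisfies $\|u\|_{X_I}\le3KR$, so by the choice of $c$
\begin{equation}\label{small}
|I|^{\frac12}\|u\|_{X_I}^2\le\frac1{6K}.
\end{equation}
Denote the right side of \eqref{veq} by $\Phi(v)$. For $v,v_1,v_2\in B$, estimates \eqref{str}--\eqref{lip} and \eqref{small} give
\[
\|\Phi(v)\|_{Y_I}\le KR+K\cdot\frac{3KR}{6K}\le2KR,\qquad
\|\Phi(v_1)-\Phi(v_2)\|_{Y_I}\le\tfrac12\|v_1-v_2\|_{Y_I}.
\]
Hence $\Phi$ has a fixed point $v\in B$. Apply Proposition \ref{mass} with $F=\pm|u|^2u$. Because $u\bar v=|v|^2+w\bar v$, we have $\im(F\bar v)=\pm\im(|u|^2w\bar v)$ pointwise. So \eqref{hol} and \eqref{small} give
\[
\|v(b)\|_2^2-\|\phi\|_2^2\le2\big\||u|^2w\big\|_{Z_I}\|v\|_{L^\gamma_IL^\rho}
\le2\cdot\frac{\|w\|_{X_I}}{6K}\cdot2KR\le R\|w\|_{X_I}.\qedhere
\]
\end{proof}

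\section{proof of theorem \ref{main}}

\begin{proof}
The map $u(t,x)\mapsto\overline{u(-t,x)}$ preserves the equation, and complex conjugation preserves $S^r_{\alpha,c_0}$. So we may restrict ourselves to $t\ge0$. Fix $T>0$. Below, $C$ may depend on $T,r,\alpha,c_0$, but not on $N$.

\smallskip
\emph{Existence on $[0,T]$.} For $N\ge1$ put
\[
R=2c_0N^\alpha,\qquad w(t)=e^{it\partial_x^2}\psi^N,\qquad n=\lceil TR^4/c\rceil\le CN^{4\alpha}.
\]
Cut $[0,T]$ into $n$ equal intervals $I_j=[t_{j-1},t_j]$, so that $|I_j|\le cR^{-4}$. By \eqref{mod}, $\|w(t)\|_r\le C/N$ on $[0,T]$. Since $3-\frac4q=2+\frac2r$, it follows that
\[
\frac1R\sum_{j=1}^n\|w\|_{X_{I_j}}\le\frac nR\Big(\frac Tn\Big)^{\frac1q}\frac CN\le CN^{\alpha(2+\frac2r)-1}.
\]
The last exponent is negative because $\alpha<\frac r{2r+2}$. We can therefore fix $N$ so large that
\begin{equation}\label{sum}
\sum_{j=1}^n\|w\|_{X_{I_j}}\le\tfrac34R.
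\end{equation}
Starting from $v(0)=\phi^N$, which has norm at most $R/2$, apply Proposition \ref{step} on $I_1,\dots,I_n$ in turn. After $k$ steps, \eqref{inc} and \eqref{sum} give
\[
\|v(t_k)\|_2^2\le\tfrac14R^2+R\sum_{j=1}^k\|w\|_{X_{I_j}}\le R^2,
\]
so the hypotheses of the proposition hold at every step. By the group property of $e^{it\partial_x^2}$, the pieces form a solution $v\in Y_{[0,T]}$ of \eqref{veq} with $a=0$ and $\phi=\phi^N$. Thus $u=v+w\in X_{[0,T]}$ solves \eqref{duh}.

\smallskip
\emph{Uniqueness on $[0,T]$.} Let $u_1,u_2\in X_{[0,T]}$ be two solutions of \eqref{duh}, both of norm at most $A$. Suppose that they agree on $[0,a]$, and let $I=[a,b]\subset[0,T]$. Subtracting the two equations and using \eqref{str} and \eqref{lip}, we get
\[
\|u_1-u_2\|_{X_I}\le3KA^2|I|^{\frac12}\|u_1-u_2\|_{X_I}.
\]
So $u_1=u_2$ on $I$ whenever $3KA^2|I|^{\frac12}<1$. Starting from $a=0$, finitely many such intervals cover $[0,T]$.

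\smallskip
\emph{Conclusion.} By uniqueness, the solutions obtained for different $T$ are restrictions of one global solution $u\in L^q_{loc}(\mathbb R;L^r)$. To decompose it for all times at once, take the splitting with $N=1$ and put $w(t)=e^{it\partial_x^2}\psi^1$. Then $w\in C(\mathbb R;M_{r,r'})$. By \eqref{duh}, the difference $v=u-w$ has the form \eqref{lin} with $a=0$, $\phi=\phi^1$ and $F=\pm|u|^2u$. Hence \eqref{hol} and \eqref{str} show that $v\in C(\mathbb R;L^2)\cap L^q_{loc}(\mathbb R;L^r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}{\sc J. Bergh and J. L\"ofstr\"om}, {\em Interpolation Spaces. An Introduction.} Springer (1976).

\bibitem{BDS}{\sc D. G. Bhimani, D. Dhingra and V. K. Sohani}, {\em Inhomogeneous NLS in negative Sobolev spaces via Fourier-Lebesgue and modulation spaces.} arXiv:2608.30777 (2026).

\bibitem{Bou}{\sc J. Bourgain}, {\em Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity.} Internat. Math. Res. Notices (1998), no. 5, 253--283.

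\bibitem{BT}{\sc N. Burq and N. Tzvetkov}, {\em Probabilistic well-posedness for the cubic wave equation.} J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{Caz}{\sc T. Cazenave}, {\em Semilinear Schr\"odinger Equations.} Courant Lecture Notes in Mathematics 10, Amer. Math. Soc. (2003).

\bibitem{Cha}{\sc L. Chaichenets}, {\em Modulation spaces and nonlinear Schr\"odinger equations.} Dissertation, Karlsruhe Institute of Technology (2018).

\bibitem{CHKP}{\sc L. Chaichenets, D. Hundertmark, P. Kunstmann and N. Pattakos}, {\em On existence of global solutions of the one-dimensional cubic NLS for initial data in the modulation space $M_{p,q}(\mathbb R)$.} arXiv:1609.04712. Numbering and parameter ranges refer to the version dated 1 September 2016.

\bibitem{CHKP2}{\sc L. Chaichenets, D. Hundertmark, P. Kunstmann and N. Pattakos}, {\em On the global well-posedness of the quadratic NLS on $L^2(\mathbb R)+H^1(\mathbb T)$.} CRC 1173 Preprint 2019/9, Karlsruhe Institute of Technology.

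\bibitem{DSS}{\sc B. Dodson, A. Soffer and T. Spencer}, {\em Global well-posedness for the cubic nonlinear Schr\"odinger equation with initial data lying in $L^p$-based Sobolev spaces.} J. Math. Phys. 62 (2021), 071507.

\bibitem{Fei}{\sc H. G. Feichtinger}, {\em Modulation spaces on locally compact Abelian groups.} Technical Report, University of Vienna (1983).

\bibitem{GP}{\sc I. Gallagher and F. Planchon}, {\em On global solutions to a defocusing semi-linear wave equation.} Rev. Mat. Iberoamericana 19 (2003), 161--177.

\bibitem{Hya}{\sc R. Hyakuna}, {\em Global well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $p>2$.} arXiv:2506.08554 (2025).

\bibitem{HT}{\sc R. Hyakuna and M. Tsutsumi}, {\em On existence of global solutions of Schr\"odinger equations with subcritical nonlinearity for $\widehat{L^p}$ initial data.} Proc. Amer. Math. Soc. 140 (2012), 3905--3920.

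\bibitem{Kla}{\sc F. Klaus}, {\em Wellposedness of NLS in modulation spaces.} J. Fourier Anal. Appl. 29 (2023); arXiv:2204.04957.

\bibitem{Kla2}{\sc F. Klaus}, {\em Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\mathbb R)$.} arXiv:2609.29147 (2026).

\bibitem{OO}{\sc T. Oh and M. Okamoto}, {\em On the stochastic nonlinear Schr\"odinger equations at critical regularities.} arXiv:1904.06793 (2019).

\bibitem{OW}{\sc T. Oh and Y. Wang}, {\em Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces.} J. Differential Equations 269 (2020); arXiv:1806.08761.

\bibitem{Oza}{\sc T. Ozawa}, {\em Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations.} Calc. Var. Partial Differential Equations 25 (2006), 403--408.

\bibitem{Sch}{\sc R. Schippa}, {\em On smoothing estimates in modulation spaces and the nonlinear Schr\"odinger equation with slowly decaying initial data.} J. Funct. Anal. 282 (2022), 109352.

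\bibitem{Tsu}{\sc Y. Tsutsumi}, {\em $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups.} Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{VV}{\sc A. Vargas and L. Vega}, {\em Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm.} J. Math. Pures Appl. 80 (2001), 1029--1044.

\bibitem{WH}{\sc B. Wang and H. Hudzik}, {\em The global Cauchy problem for the NLS and NLKG with small rough data.} J. Differential Equations 232 (2007), 36--73.

\end{thebibliography}
\end{document}
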